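# A determinantal Pieri rule for bisymmetric Macdonald polynomials and Macdonald polynomials in superspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Concha and Lapointe found two Pieri rules for the bisymmetric Macdonald polynomials, one for $e_r(x_1,\dots,x_m)$ and one for $e_r(x_{m+1},\dots,x_N)$. We prove a single rule for multiplication by $\prod_{i\le m}(1+ux_i)\prod_{i>m}(1+vx_i)$, and a companion rule that raises $m$. Each coefficient is an explicit product times one determinant. At $u=0$ and at $v=0$ this is a Cauchy determinant, and we recover the two known rules. At $u=v$ it is the Izergin–Korepin determinant, and we obtain the Pieri rules for Macdonald polynomials in superspace in the form conjectured by Gatica, Jones and Lapointe. A tableau formula for these polynomials follows.

## 1. Introduction

### 1.1 Setting

Let $x_1,\dots,x_N$ be commuting variables and $\theta_1,\dots,\theta_N$ anticommuting variables. For $S\subseteq[N]=\{1,\dots,N\}$, let $\mathbf 1_S$ be its indicator vector, and let $\theta_S$ be the product of the $\theta_i$, $i\in S$, in increasing order. We write $F=\sum_S F_S(x)\theta_S$. Let $R^m$ be the space of polynomials of degree $m$ in $\theta$ that are invariant under simultaneous permutations of the $x_i$ and the $\theta_i$.

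A *superpartition* is a pair $\Lambda=(\lambda,I)$ with $\lambda\in\mathbb Z_{\ge0}^N$ and $I\subseteq[N]$, such that $\lambda^\circ:=\lambda+\mathbf 1_I$ satisfies
$$\lambda_i\ge\lambda^\circ_{i+1}\qquad(1\le i<N).\tag{1}$$
So $\lambda$ is a partition, and each row in $I$ (a *circled* row) is the top row of its length. In the notation of [CL], $\lambda=\Lambda^*$, $\lambda^\circ=\Lambda^\circledast$, $\Lambda^a=(\lambda_i)_{i\in I}$ and $\Lambda^s=(\lambda_i)_{i\notin I}$.

The monic Macdonald polynomials in superspace $P_\Lambda(x,\theta;q,t)$ with $|I|=m$ form a basis of $R^m$ [BDLM]. The bisymmetric Macdonald polynomial $\mathcal P_\Lambda$ is given by
$$(P_\Lambda)_{[m]}=\prod_{i<j\le m}(x_i-x_j)\,\mathcal P_\Lambda .$$
The elementary symmetric functions in superspace are $e_r=e_r(x_1,\dots,x_N)$ and $\tilde e_r=\sum_j\theta_j\,e_r(x_1,\dots,\widehat{x_j},\dots,x_N)$.

### 1.2 Previous results

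* Concha and Lapointe [CL] expanded $e_r(x_{m+1},\dots,x_N)\mathcal P_\Lambda$ and $e_r(x_1,\dots,x_m)\mathcal P_\Lambda$. The sums run over vertical strips "of type I" and "of type II" respectively.
* Gatica, Jones and Lapointe [GJL] expanded $e_rP_\Lambda$ and $\tilde e_rP_\Lambda$ in the Jack limit. For general $q,t$ they conjectured that the coefficients are hook products times determinants of Izergin–Korepin type [GJL, Conjecture 10].
* González and Lapointe [GL] proved that only vertical strips occur in $e_rP_\Lambda$ and $\tilde e_rP_\Lambda$.
* Kanno, Ohkawa and Shiraishi [KOS] study rules that add or remove half a box, using the quantum toroidal algebra of $\mathfrak{gl}_{1|1}$. That one of their operators is multiplication by $\tilde e_0$ is part of their Conjecture 1.1.

For related families, see Baratta [Ba] on nonsymmetric polynomials and Goodberry [Go] on degree-one rules for partially symmetric polynomials.

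Concha and Lapointe leave open the derivation of the rule for $e_r$, and they ask how its determinant originates from their coefficients. To my knowledge, both this question and the conjecture have remained open.

### 1.3 New results

Define operators $\mathsf e_{r,\varepsilon}:R^m\to R^{m+\varepsilon}$ for $\varepsilon\in\{0,1\}$, homogeneous of degree $r$ in two parameters $u,v$, by
$$\sum_r\mathsf e_{r,0}\,(f\theta_S)=\prod_{i\in S}(1+ux_i)\prod_{i\notin S}(1+vx_i)\;f\theta_S,$$
$$\sum_r\mathsf e_{r,1}\,(f\theta_S)=\sum_{j\notin S}\ \prod_{i\in S}(1+ux_i)\prod_{i\notin S\cup\{j\}}(1+vx_i)\;f\,\theta_j\theta_S .$$
At $u=v=1$ they are multiplication by $e_r$ and left multiplication by $\tilde e_r$.

For superpartitions $\Lambda=(\lambda,I)$ and $\Omega=(\mu,I')$, put
$$\alpha=\mu-\lambda,\qquad\beta=\mu^\circ-\lambda^\circ .$$
We call $\Omega/\Lambda$ a *vertical $(r|\varepsilon)$-strip* if $\alpha,\beta\in\{0,1\}^N$, $|\alpha|=r$ and $|\beta|=r+\varepsilon$. For such a strip let
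$$\mathcal X=I\setminus I',\qquad \mathcal Y=I'\setminus I .$$
These are the rows that lose a circle and the rows that gain one, and $|\mathcal Y|=|\mathcal X|+\varepsilon$. Put
$$k_u=\#\{i\in I:\alpha_i=\beta_i=1\},\qquad k_v=\#\{i\notin I:\alpha_i=\beta_i=1\},$$
$$\sigma=\#\{(i,j): i<j,\ i\in I\cap I',\ j\in\mathcal X\cup\mathcal Y\},\qquad d=\sum_{i<j}(\beta_i-\alpha_i)\beta_j,$$
$$\psi_{\Omega/\Lambda}=(1-t)^{|\mathcal X|}\prod_{\substack{i<j\\ \alpha_i=0,\ \beta_j=1}}\frac{1-q^{\lambda_i-\lambda^\circ_j}t^{j-i-1}}{1-q^{\lambda_i-\lambda_j^\circ}t^{j-i}}\prod_{\substack{i<j\\ \beta_i=0,\ \alpha_j=1}}\frac{1-q^{\mu^\circ_i-\mu_j}t^{j-i+1}}{1-q^{\mu_i^\circ-\mu_j}t^{j-i}} .$$
Finally, let $\chi_i=q^{\lambda_i}t^{-i}$ and
$$\kappa(z)=\frac{vz}{1-z}-\frac{uqz}{1-qz},\qquad \operatorname{Det}_{\Omega/\Lambda}=\det\big[\kappa(\chi_j/\chi_i)\big]_{j\in\mathcal X,\ i\in\mathcal Y}.$$
The rows $j$ and the columns $i$ are in increasing order. **When $\varepsilon=1$, a row of ones is added on top of the matrix.** An empty determinant equals $1$.

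**Theorem 1.** *For every superpartition $\Lambda$, every $r\ge0$ and $\varepsilon\in\{0,1\}$,*
$$\mathsf e_{r,\varepsilon}\,P_\Lambda=\sum_\Omega c_{\Omega/\Lambda}(u,v)\,P_\Omega,\qquad c_{\Omega/\Lambda}(u,v)=(-1)^\sigma\,t^{d}\,u^{k_u}v^{k_v}\,\psi_{\Omega/\Lambda}\operatorname{Det}_{\Omega/\Lambda},$$
*where the sum is over all $\Omega$ such that $\Omega/\Lambda$ is a vertical $(r|\varepsilon)$-strip.*

The coefficients do not depend on $N$, so the theorem also holds in infinitely many variables. Its specializations are as follows.

**Corollary 2.**

(a) *For all $a,b\ge0$, the coefficient of $\mathcal P_\Omega$ in $e_a(x_1,\dots,x_m)\,e_b(x_{m+1},\dots,x_N)\,\mathcal P_\Lambda$ vanishes unless $\Omega/\Lambda$ is a vertical $(a+b|0)$-strip. For such a strip it is the coefficient of $u^av^b$ in $c_{\Omega/\Lambda}(u,v)$.*

(b) *The products $e_rP_\Lambda$ and $\tilde e_rP_\Lambda$ are sums over vertical $(r|0)$-strips and $(r|1)$-strips respectively. The coefficient of $P_\Omega$ is*
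$$(-1)^\sigma t^d\,\psi_{\Omega/\Lambda}\,\det\left[\frac{(1-q)\chi_i\chi_j}{(\chi_i-\chi_j)(\chi_i-q\chi_j)}\right]_{j\in\mathcal X,\ i\in\mathcal Y},$$
*with a top row of ones in the case of $\tilde e_r$.*

The two Pieri theorems of [CL] are the cases $a=0$ and $b=0$ of (a). Setting $u=0$ forces $k_u=0$, which is their type I condition. Setting $v=0$ forces $k_v=0$, which is type II. In both cases $\operatorname{Det}_{\Omega/\Lambda}$ is a Cauchy determinant, which explains why their coefficients factor.

Part (b) gives the rules predicted in [GJL]; see §6.1 for the comparison. It also answers the question of [CL]: *the Izergin–Korepin matrix is the sum of the two Cauchy matrices underlying their two rules.*

Let $\Omega'$ be the conjugate superpartition, obtained by transposing both $\mu$ and $\mu^\circ$.

**Corollary 3 (tableau formula).** *In commuting variables $y_1,\dots,y_n$ and anticommuting variables $\phi_1,\dots,\phi_n$,*
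$$P_{\Omega'}(y,\phi;t^{-1},q^{-1})=\sum\Big(\prod_{j=1}^n c_{\Lambda^{(j)}/\Lambda^{(j-1)}}(1,1)\,y_j^{r_j}\Big)\phi_1^{\varepsilon_1}\cdots\phi_n^{\varepsilon_n}.$$
*The sum is over all chains $\emptyset=\Lambda^{(0)},\dots,\Lambda^{(n)}=\Omega$ in which each $\Lambda^{(j)}/\Lambda^{(j-1)}$ is a vertical $(r_j|\varepsilon_j)$-strip, with $r_j\ge0$ and $\varepsilon_j\in\{0,1\}$.*

**Example.** In the notation $(\Lambda^a;\Lambda^s)$, take $\Lambda=(2,0;1)$ and $\Omega=(1,0;3,1)$. Then $\mathcal X=\{1,3\}$, $\mathcal Y=\{2,4\}$, and
$$c_{\Omega/\Lambda}=\frac{(1-t)^2(1-qt)(1-q^2t^3)}{t^2(1-qt^2)(1-q^2t^2)}\det\begin{pmatrix}\kappa(qt)&\kappa(q^2t^3)\\ \kappa(q^{-1}t^{-1})&\kappa(t)\end{pmatrix}.$$
At $(u,v)=(0,1)$ this equals $\frac{q(1-t)}{1-qt}$. At $(u,v)=(1,0)$ it equals $\frac{q^3(1-t)(1-q^2t^3)}{(1-q^2t)(1-q^3t^3)}$. Both values agree with the examples in [CL].

### 1.4 Method and credits

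As in Koornwinder's argument [M1, VI.6] and in [CL], we obtain the Pieri rule from a $q$-difference operator by duality. The new step is Theorem 5. It says that the coefficient of each $q$-shift in this operator is a scalar times an exterior power of one explicit $N\times N$ matrix. The Pieri coefficients are therefore given by minors of that matrix.

Several tools are borrowed.

* The passage from Cherednik operators to matrix-valued difference operators comes from spin Ruijsenaars models [BGHP, LPS]. See [BDM, MZ] for supersymmetric versions.
* The action of the Hecke algebra on an exterior algebra is classical. Dunkl [Du] used it in Macdonald theory.
* The sum in Step 1 of §4 is a relative trace in the sense of [Jo].

## 2. Quoted results

The operator $\mathsf e_{r,\varepsilon}$ and the coefficients $c_{\Omega/\Lambda}$ are homogeneous of degree $r=k_u+k_v+|\mathcal X|$ in $(u,v)$. So **we set $v=1$** in §§2–5 and work over $\Bbbk=\mathbb Q(q,t,u)$.

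Let $\mathcal F=\Bbbk(x_1,\dots,x_N)$. A permutation $w$ acts by $x_i\mapsto x_{w(i)}$, and $s_i=(i,i+1)$. Let $\pi$ be the automorphism with $x_i\mapsto x_{i+1}$ for $i<N$ and $x_N\mapsto x_1/q$. Put
$$a(x,y)=\frac{tx-y}{x-y},\qquad a_{ij}=a(x_i,x_j),\qquad T_i=t+a_{i,i+1}(s_i-1),$$
$$Z_i=t^{N-i}\,T_{i-1}\cdots T_1\,\pi\,T_{N-1}^{-1}\cdots T_i^{-1}.$$
The $Z_i$ are the inverses of the Cherednik operators $Y_i$ of [BDLM, CL]. For $\lambda\in\mathbb Z^N$, let $z^\lambda$ be the point with coordinates $z^\lambda_i=q^{-\lambda_i}t^{i-1}$.

The proof of Theorem 1 uses only the following known facts.

**(F1)** [BDLM, §3] The $T_i$ satisfy the braid relations and $(T_i-t)(T_i+1)=0$. For $i\le N-2$ we have $\pi T_i=T_{i+1}\pi$. The $Z_i$ commute with each other, and $T_iZ_iT_i=tZ_{i+1}$. The operator $T_i$ commutes with every polynomial in the $Z_j$ that is symmetric in $Z_i,Z_{i+1}$. All these operators preserve $\Bbbk[x]$.

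**(F2)** [Ch; M2, Ch. 5] The nonsymmetric Macdonald polynomials satisfy $Z_iE_\eta=q^{-\eta_i}t^{\rho(i)-1}E_\eta$, where
$$\rho(i)=\#\{k\le i:\eta_k\ge\eta_i\}+\#\{k>i:\eta_k>\eta_i\}.$$
Also $E_\eta(z^0)\neq0$.

**(F3)** [Ch; M2; CL, §3.1] Cherednik's form $[f,g]=\big(f(Z)g\big)(z^0)$ on $\Bbbk[x]$ is symmetric and satisfies $[T_if,g]=[f,T_ig]$. Both properties follow from the invariance of $h\mapsto(h\cdot1)(z^0)$ under the anti-automorphism that fixes $T_i$ and exchanges $x_i$ with $Z_i$.

**(F4)** [BDLM, §§3–4] Let $\Lambda=(\lambda,I)$ with $|I|=m$. Let $\eta$ list the $\lambda_i$ with $i\in I$ in increasing order, followed by the other $\lambda_i$ in weakly increasing order. Then $\prod_{i<j\le m}a_{ij}\cdot(P_\Lambda)_{[m]}$ is a nonzero multiple of $U^-U^+E_\eta$, where
$$U^-=\sum_{w\in S_{[m]}}(-t)^{-\ell(w)}T_w,\qquad U^+=\sum_{w\in S_{[m+1,N]}}T_w .$$
Moreover, $P_\Lambda$ is the monomial symmetric function $m_\Lambda$ (the orbit sum of $x^\lambda\theta_I$) plus a combination of other $m_\Omega$, with $\mu\le\lambda$ and $\mu^\circ\le\lambda^\circ$ in dominance order.

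Expanding a reduced word gives
$$T_w=\Big(\prod_{i<j,\ w^{-1}(i)>w^{-1}(j)}a_{ij}\Big)\,w+\big(\text{an }\mathcal F\text{-combination of shorter permutations}\big).\tag{2}$$

## 3. An exterior algebra model

Let $\mathcal A$ be the exterior algebra over $\mathcal F$ on $\theta_1,\dots,\theta_N$. Let $\mathcal R=\bigoplus_m\mathcal R^m$ be its ring of invariants under simultaneous permutations of $x$ and $\theta$.

Put $\tilde p_k=\sum_jx_j^k\theta_j$. By the Vandermonde determinant, the products of distinct $\tilde p_k$ with $0\le k<N$ form an $\mathcal F$-basis of $\mathcal A$. These products are invariant, so they also form an $\mathcal F^{S_N}$-basis of $\mathcal R$.

For $F\in\mathcal R^m$ put
$$F^\flat=\prod_{i<j\le m}a_{ij}\cdot F_{[m]} .$$
Thus $F_{[m]}=\prod_{i<j\le m}(x_i-x_j)f$ and $F^\flat=\prod_{i<j\le m}(tx_i-x_j)f$, where $f$ is an arbitrary $S_m\times S_{N-m}$-invariant element of $\mathcal F$.

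The equation $T_ig=tg$ says that $g$ is $s_i$-invariant. The equation $T_ig=-g$ says that $g/(tx_i-x_{i+1})$ is $s_i$-invariant. So $F\mapsto F^\flat$ is a bijection from $\mathcal R^m$ onto
$$\{g\in\mathcal F:\ T_ig=-g\text{ for }i<m,\quad T_ig=tg\text{ for }i>m\}.\tag{3}$$
Furthermore, $F$ is a polynomial if and only if $F^\flat$ is. For the nontrivial direction, suppose that $F^\flat$ is a polynomial. By symmetry, the denominator of $f$ divides both $\prod_{i<j\le m}(tx_i-x_j)$ and $\prod_{i<j\le m}(tx_j-x_i)$, and these are coprime.

Let $\mathcal A'$ be a second exterior algebra over $\mathcal F$, on generators $\xi_1,\dots,\xi_N$. On $\Phi=\sum_S\Phi_S\xi_S\in\mathcal A'$, the operators $w,T_i,\pi,Z_i$ act on the coefficients only. For an $N\times N$ matrix $M$, let $\wedge M$ be the $\mathcal F$-algebra homomorphism that sends the $i$th generator to $\sum_jM_{ji}\cdot(j\text{th generator})$.

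The Burau matrix $B_i$ fixes $\xi_k$ for $k\ne i,i+1$, and
$$B_i\xi_i=\xi_{i+1},\qquad B_i\xi_{i+1}=t^{-1}\xi_i+(1-t^{-1})\xi_{i+1}.$$
These matrices satisfy the braid relations. Put $H_i=t\,(\wedge B_i)$. Explicitly,
$$(H_i\Phi)_S=\begin{cases}t\,\Phi_S& i,i+1\notin S,\\ -\Phi_S& i,i+1\in S,\\ \Phi_{s_iS}& i\in S,\ i+1\notin S,\\ t\,\Phi_{s_iS}+(t-1)\Phi_S& i\notin S,\ i+1\in S.\end{cases}\tag{4}$$
Hence $(H_i-t)(H_i+1)=0$. The $H_i$ have constant entries, so they commute with all operators on coefficients. Define
$$\mathcal M=\{\Phi\in\mathcal A':\ T_i\Phi=H_i\Phi\text{ for all }i\}.$$
For $\Phi\in\mathcal M$ we have $H_w\Phi=T_{w^{-1}}\Phi$, and
$$\Phi_{s_iS}=T_i\Phi_S\qquad\text{if }i\in S,\ i+1\notin S.\tag{5}$$
In particular, $\Phi$ is determined by its components $\Phi_{[m]}$.

**Lemma 4.** *There is a lower triangular matrix $C$ over $\mathcal F$ such that $\iota=\wedge C:\mathcal A\to\mathcal A'$ maps $\mathcal R$ into $\mathcal M$, and*
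$$C_{kk}=\prod_{i<k}a_{ik},\qquad C_{k+1,k}=\frac{(1-t)x_{k+1}}{x_k-x_{k+1}}\,C_{kk},\tag{6}$$
$$\sum_jC_{kj}=t^{k-1},\qquad \sum_kC_{kj}=b_j:=\prod_{i\ne j}a_{ij}.\tag{7}$$
*In particular, $(\iota F)_{[m]}=F^\flat$ for $F\in\mathcal R^m$.*

*Proof.* Expand $T_{k-1}\cdots T_1$ as an $\mathcal F$-combination of permutations $y$. Let $C_{kj}$ be the sum of the coefficients of those $y$ with $y(1)=j$. Then $C_{1j}=\delta_{1j}$ and
$$C_{k+1,j}=a_{k,k+1}\,s_k(C_{k,s_k(j)})+(t-a_{k,k+1})\,C_{kj}.$$
This gives triangularity and (6), and hence the last assertion. Applying $T_{k-1}\cdots T_1$ to $1$ gives the row sums.

Let $F=\sum_jf_j\theta_j\in\mathcal R^1$ and $\Phi=\iota F$. Since $yf_1=f_{y(1)}$, we have $\Phi_k=T_{k-1}\cdots T_1f_1$. Therefore
$$T_k\Phi_k=\Phi_{k+1},\qquad T_k\Phi_{k+1}=t\Phi_k+(t-1)\Phi_{k+1}.$$
Also $T_jf_1=tf_1$ for $j\ge2$, so the braid relations give $T_i\Phi_k=t\Phi_k$ for $i\ne k-1,k$. By (4), $\Phi\in\mathcal M$.

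Next we show that $\mathcal M$ is a ring. The matrix $B_i-1$ has rank one, so $\wedge(1+c(B_i-1))$ is an affine function of $c$. It therefore equals $1+c(\wedge B_i-1)$. The equation $T_i\Phi=H_i\Phi$ can thus be written as
$$s_i\Phi=\wedge\Big(1+\frac{t}{a_{i,i+1}}(B_i-1)\Big)\Phi .$$
Both sides are ring homomorphisms applied to $\Phi$, so $\mathcal M$ is a ring. It contains $\mathcal F^{S_N}$ and $\iota\mathcal R^1$, so it contains $\iota\mathcal R$.

Finally, the relations above show that $\sum_k\Phi_k$ is symmetric when $F\in\mathcal R^1$. So the $\mathcal F$-linear form $\theta_j\mapsto\sum_kC_{kj}$ sends the invariant basis $\tilde p_0,\dots,\tilde p_{N-1}$ to invariants. It is therefore $S_N$-equivariant. Its value on $\theta_N$ is $C_{NN}=b_N$, and this gives all the column sums. ∎

## 4. The difference operators

Write $Z^J=\prod_{j\in J}Z_j$. Define $D_{r,0}$ on $\mathcal R^m$ by
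$$(D_{r,0}F)^\flat=\sum_{|J|=r}u^{|J\cap[m]|}Z^JF^\flat .$$
By (F1) the right side lies in the space (3). So $D_{r,0}$ is well defined, and it preserves $R^m$.

For $J\subseteq[N]$, let $\tau_J$ be the substitution $x_j\mapsto x_j/q$ for $j\in J$, acting on coefficients. Put
$$g_k=g_k^J=\prod_{i\notin J,\ i\ne k}a_{ik}\quad(k\in[N]),\qquad A_J=\prod_{j\in J}g_j .$$
Let $M^J$ be the $N\times N$ matrix whose only nonzero entries are the following, for $i\notin J$ and $j\in J$:
$$M^J_{ii}=1,\qquad M^J_{jj}=u\,\frac{\tau_J(g_j)}{g_j},\qquad M^J_{ji}=(1-t)\,\frac{g_i}{g_j}\,\kappa(x_i/x_j).\tag{8}$$

**Theorem 5.** *On $\mathcal R$,*
$$D_{r,0}=t^{\binom r2}\sum_{|J|=r}A_J\,(\wedge M^J)\,\tau_J .$$

*Proof.* Put $n=N-r$ and $J_0=[n+1,N]$. Let $W$ be the set of permutations that are increasing on $[r]$ and on $[r+1,N]$. The map $w\mapsto w[r]$ is a bijection from $W$ to the $r$-subsets of $[N]$. The unique longest element of $W$ is
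$$\gamma=(s_ns_{n+1}\cdots s_{N-1})\cdots(s_2s_3\cdots s_{r+1})(s_1s_2\cdots s_r).\tag{9}$$
It has length $rn$, and it satisfies $\gamma[r]=J_0$ and $\gamma\pi^r=\tau_{J_0}$. We need two identities:
$$Z^{w[r]}=t^{-\ell(w)}\,T_w\,Z^{[r]}\,T_{w^{-1}}\quad(w\in W),\qquad Z^{J_0}=t^{\binom r2}\,T_\gamma\,\pi^r.\tag{10}$$
The first follows by induction on $\ell(w)$, since $T_iZ^JT_i=tZ^{s_iJ}$ when $i\in J$ and $i+1\notin J$.

The second follows by induction on $r$. Indeed, cancelling the first bracket of (9) and moving $\pi$ to the right gives
$$Z_nT_\gamma\pi^r=t^r\,T_{n-1}\cdots T_1\,(T_n\cdots T_{N-1})\cdots(T_2\cdots T_{r+1})\,\pi^{r+1}.$$
Sliding each initial $T_k$ to the front of the bracket that begins with $T_{k+1}$ produces the word (9) for $r+1$.

The theorem is now clear for $r=0$ and $r=N$. Assume $0<r<N$.

*Step 1: a formula for $\iota D_{r,0}$.* Let $Q=\operatorname{diag}(u,\dots,u,1,\dots,1)$, with $r$ entries equal to $u$. For $F\in\mathcal R^m$ put
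$$\Phi=\iota F,\qquad\Psi=Z^{[r]}(\wedge Q)\Phi,\qquad\Sigma=\sum_{w\in W}t^{-\ell(w)}T_wH_w\Psi .$$
We claim that $\Sigma=\iota D_{r,0}F$.

For $j\ne r$, the operator $Z^{[r]}$ commutes with $T_j$, and $Q$ commutes with $B_j$. So $T_j\Psi=H_j\Psi$ for $j\neq r$.

Fix $i$. Suppose that $i$ and $i+1$ are both inside or both outside $w[r]$. Then $s_iw=ws_j$ for some $j\ne r$, and this element has length $\ell(w)+1$. Hence
$$(T_i-H_i)T_wH_w\Psi=T_wH_w(T_j-H_j)\Psi=0 .$$
The remaining elements of $W$ form pairs $\{w,s_iw\}$. The operator $T_i-H_i$ kills the contribution of each pair, because the quadratic relations give
$$(T_i-H_i)(1+t^{-1}T_iH_i)=0 .$$
Thus $\Sigma\in\mathcal M$.

For every permutation $w$, the functional $\Xi\mapsto(H_w\Xi)_{[m]}$ on $\mathcal A'$ is a constant multiple of $\Xi\mapsto\Xi_{w^{-1}[m]}$. This follows from (4) by induction on length: if $\ell(ws_i)>\ell(w)$, then $w(i)<w(i+1)$, so $S=w^{-1}[m]$ is not in the fourth case of (4). Consequently
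$$\big(H_w(\wedge Q)\Phi\big)_{[m]}=u^{|w[r]\cap[m]|}(H_w\Phi)_{[m]}=u^{|w[r]\cap[m]|}\,T_{w^{-1}}F^\flat .$$
By (10), $\Sigma_{[m]}=(D_{r,0}F)^\flat$. An element of $\mathcal M$ of degree $m$ is determined by this component, so the claim follows.

By (10) we also have $Z^{[r]}=t^{\binom r2+rn}\pi^r(T_{\gamma^{-1}})^{-1}$. Since $(T_{\gamma^{-1}})^{-1}\Phi=H_\gamma^{-1}\Phi$, the claim becomes
$$\iota D_{r,0}F=t^{\binom r2}\sum_{w\in W}T_w\,\pi^r\,\big(\wedge(B_wQB_\gamma^{-1})\big)\,\iota F.\tag{11}$$

*Step 2: the coefficient of $\tau_{J_0}$.* Expand each $T_w$ in (11) in terms of permutations $y$. We have $y\pi^r=\tau_{y[r]}\,y\gamma^{-1}$. Since $F$ is invariant, a permutation of the $x_i$ only permutes the components of $F$, up to sign. So on $\mathcal R$ we get
$$D_{r,0}=\sum_{|J|=r}L_J\tau_J,$$
where the $L_J$ are $\mathcal F$-linear endomorphisms of $\mathcal A$.

If $y[r]=J_0$, then $\ell(y)\ge rn$. So only $y=w=\gamma$ contributes to $L_{J_0}$, and (2) gives
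$$L_{J_0}=t^{\binom r2}A_{J_0}\,(\wedge M),\qquad M=C^{-1}\,\Gamma\,\tau_{J_0}(C),\qquad\Gamma=B_\gamma QB_\gamma^{-1}.$$

*Step 3: symmetry.* The $L_J$ are unique. To see this, suppose that $\sum_JL_J\tau_J$ vanishes on $\mathcal R$, and apply it to $e_1^kF$ for all $k\ge0$. The elements $\tau_J(e_1)$ are distinct, so $L_J\tau_JF=0$ for each $J$, by the Vandermonde determinant. Since $\tau_J\mathcal R$ spans $\mathcal A$ over $\mathcal F$, we get $L_J=0$.

The operator $D_{r,0}$ maps invariants to invariants. Uniqueness therefore gives $L_{wJ}=wL_Jw^{-1}$ for all $w\in S_N$, where $w$ acts on both $x$ and $\theta$. The formula in the theorem has the same covariance, so it remains to prove that $M=M^{J_0}$. We also obtain
$$M_{w(j),w(i)}=w(M_{ji})\qquad\text{whenever }wJ_0=J_0.\tag{12}$$

*Step 4: the matrix $M$.* Let $\mathcal U$ be the span of $\xi_{n+1},\dots,\xi_N$. Applying the brackets of (9) in turn gives
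$$B_\gamma\xi_i=\xi_{n+i}\quad(i\le r),\qquad B_\gamma\xi_{r+k}\in t^{-r}\xi_k+\mathcal U\quad(1\le k\le n),$$
$$B_\gamma\xi_N=t^{-r}\Big(\xi_n+(t-1)\sum_{k=1}^rt^{k-1}\xi_{n+k}\Big).$$
So $\Gamma$ acts as $u$ on $\mathcal U$ and as the identity modulo $\mathcal U$. In particular, it is lower triangular. It fixes $B_\gamma\xi_N$, which gives $\Gamma_{n+1,n}=(1-t)(u-1)$.

It follows that $M$ is lower triangular. By (12), its two diagonal blocks, of sizes $n$ and $r$, are then diagonal matrices. Again by (12), $M$ is determined by the entries $M_{nn}$, $M_{n+1,n+1}$ and $M_{n+1,n}$.

For $J=J_0$ we have $C_{nn}=g_n$ and $C_{n+1,n+1}=g_{n+1}$. Hence $M_{nn}=1$ and $M_{n+1,n+1}=u\,\tau_{J_0}(g_{n+1})/g_{n+1}$. Now compare the $(n+1,n)$ entries in $CM=\Gamma\,\tau_{J_0}(C)$, using (6). With $\zeta=x_{n+1}/x_n$, we find
$$g_{n+1}M_{n+1,n}=(1-t)g_n\Big(u-1+\frac{u\zeta/q}{1-\zeta/q}-\frac{\zeta}{1-\zeta}\Big)=(1-t)\,g_n\,\kappa(1/\zeta).$$
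All three entries agree with (8). ∎

For a row vector $c\in\mathcal F^N$, let $\partial_c=\sum_ic_i\,\partial/\partial\theta_i$, with left derivatives. Let $b=(b_j)$ be as in (7). The operator $\partial_b$ is equivariant, so it preserves $\mathcal R$. Define
$$D_{r,1}=\frac{u\,D_{r,0}\,\partial_b-\partial_b\,D_{r,0}}{u-1}.$$

**Proposition 6.** *On $\mathcal R$,*
$$D_{r,1}=t^{\binom{r+1}2}\sum_{|J|=r}A_J\,(\wedge M^J)\Big(\sum_{i\notin J}g_i\frac{\partial}{\partial\theta_i}\Big)\tau_J .$$

*Proof.* We have $\tau_J\partial_b=\partial_{\tau_J(b)}\tau_J$ and $\partial_b(\wedge M^J)=(\wedge M^J)\partial_{bM^J}$. By Theorem 5, it suffices to show that the vector $u\,\tau_J(b)-bM^J$ has entry $0$ at each $j\in J$ and entry $(u-1)t^rg_i$ at each $i\notin J$.

For $j\in J$, the quotient $b_j/g_j=\prod_{l\in J\setminus\{j\}}a_{lj}$ is fixed by $\tau_J$. So $(bM^J)_j=b_jM^J_{jj}=u\,\tau_J(b_j)$.

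For $i\notin J$, use the partial fraction expansion
$$f(z):=\prod_{j\in J}\frac{1-tx_j/z}{1-x_j/z}=t^r+(1-t)\sum_{j\in J}\frac{b_j/g_j}{1-x_j/z}.$$
We have $b_i=g_if(x_i)$ and $\tau_J(b_i)=g_if(qx_i)$, and
$$\kappa(x_i/x_j)=\frac{u}{1-x_j/(qx_i)}-\frac1{1-x_j/x_i}.$$
Therefore
$$(bM^J)_i=g_i\Big(f(x_i)+u\big(f(qx_i)-t^r\big)-\big(f(x_i)-t^r\big)\Big)=u\,\tau_J(b_i)-(u-1)t^rg_i .\qquad∎$$

## 5. Proof of Theorem 1

### 5.1 Duality

Write $[k]_t=1+t+\dots+t^{k-1}$, and let $\binom Nm_t$ be the Gaussian binomial coefficient. For $F,G\in R^m$ put
$$\langle F,G\rangle=\binom Nm_t\,[F^\flat,G^\flat].$$

**Lemma 7.** *For $F\in R^m$ and $G\in R^{m+\varepsilon}$, we have $D_{r,\varepsilon}G\in R^m$ and $\langle\mathsf e_{r,\varepsilon}F,G\rangle=\langle F,D_{r,\varepsilon}G\rangle$.*

*Proof.* For $\varepsilon=0$ this follows from $[x_if,g]=[f,Z_ig]$, which holds by the definition of the form.

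Let $\varepsilon=1$. By (7), $\iota\tilde e_0=\sum_kt^{k-1}\xi_k$ and $\iota\,\partial_b=\big(\sum_k\partial/\partial\xi_k\big)\iota$. Using (5), we get
$$(\tilde e_0F)^\flat=\sum_{k=1}^{m+1}(-t)^{k-1}T_kT_{k+1}\cdots T_mF^\flat,\qquad(\partial_bG)^\flat=(-1)^m\sum_{k=m+1}^NT_{k-1}\cdots T_{m+1}G^\flat,$$
where both products are empty for $k=m+1$. In particular, $\partial_b$ and $D_{r,1}$ send symmetric polynomials to symmetric polynomials. By (F3) and (3),
$$[(\tilde e_0F)^\flat,G^\flat]=(-1)^m[m+1]_t\,[F^\flat,G^\flat],\qquad[F^\flat,(\partial_bG)^\flat]=(-1)^m[N-m]_t\,[F^\flat,G^\flat].$$
Hence $\langle\tilde e_0F,G\rangle=\langle F,\partial_bG\rangle$.

Finally, the identity $u(1+x_j)-(1+ux_j)=u-1$ gives
$$(u-1)\,\mathsf e_{r,1}=u\,\tilde e_0\,\mathsf e_{r,0}-\mathsf e_{r,0}\,\tilde e_0 .$$
Taking adjoints completes the proof. ∎

**Lemma 8.** *For each $\Lambda=(\lambda,I)$ with $|I|=m$ there is a nonzero $\nu_\Lambda\in\mathbb Q(q,t)$ such that*
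$$\langle P_\Lambda,G\rangle=\nu_\Lambda\,G_I(z^\lambda)\qquad\text{for all }G\in R^m.$$
*The form $\langle\,,\rangle$ is nondegenerate.*

*Proof.* Take $\eta$ as in (F4) and $\rho$ as in (F2). Then $\rho$ is a permutation with $\lambda_{\rho(i)}=\eta_i$. Also $\rho[m]=I$, since each circled row is the top row of its length.

The operator $U^-U^+$ is self-adjoint by (F3), and it acts on $G^\flat$ by a nonzero scalar. So $\langle P_\Lambda,G\rangle$ is a fixed nonzero multiple of
$$[G^\flat,E_\eta]=E_\eta(z^0)\,G^\flat(z^\lambda_{\rho(1)},\dots,z^\lambda_{\rho(N)}).$$
The factor $\prod_{i<j\le m}a_{ij}$ is finite and nonzero at this point, because $\eta_1,\dots,\eta_m$ are distinct. The value of $G_{[m]}$ there is $\pm G_I(z^\lambda)$, because $G$ is symmetric. This proves the first claim.

Up to a nonzero factor, $G_I(z^\lambda)$ is the value at the same point of $G_{[m]}/\prod_{i<j\le m}(x_i-x_j)$, which is an arbitrary bisymmetric polynomial. Distinct $\Lambda$ give points in distinct $S_m\times S_{N-m}$-orbits. So the functionals $\langle P_\Lambda,\cdot\rangle$ are linearly independent. Since the $P_\Lambda$ form a basis, the form is nondegenerate. ∎

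### 5.2 The minors

Fix $\Lambda=(\lambda,I)$ with $|I|=m$, and let $G\in R^{m+\varepsilon}$. By Theorem 5 and Proposition 6,
$$(D_{r,\varepsilon}G)_I=t^{\binom{r+\varepsilon}2}\sum_{|J|=r}\ \sum_{|I'|=m+\varepsilon}A_J\,\det(M^J_{I,I'})\;\tau_JG_{I'}.\tag{13}$$
Here $M^J_{I,I'}$ is the submatrix with rows $I$ and columns $I'$. When $\varepsilon=1$ it has an extra top row, whose entry in column $i$ is $g_i$ if $i\notin J$ and $0$ if $i\in J$.

Fix $J$ and $I'$. Put $\alpha=\mathbf 1_J$, $\mu=\lambda+\alpha$ and $\beta=\alpha+\mathbf 1_{I'}-\mathbf 1_I$. We use the notation of §1.3, although $\Omega=(\mu,I')$ need not yet be a superpartition.

By (8), a row $k\notin J$ has only its diagonal entry nonzero, and the same holds for a column $k\in J$. So the minor vanishes unless $\mathcal X\subseteq J$ and $\mathcal Y\cap J=\emptyset$. These two conditions say exactly that $\beta\in\{0,1\}^N$, which we now assume.

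Move the rows and columns indexed by $I\cap I'$ to the end. This costs the sign $(-1)^\sigma$, and each $k\in I\cap I'$ then splits off the factor $M^J_{kk}$. From the remaining matrix, take $(1-t)/g_j$ out of each row $j\in\mathcal X$ and $g_i$ out of each column $i\in\mathcal Y$. Since $J=(J\setminus I)\sqcup(J\cap I\cap I')\sqcup\mathcal X$, we obtain
$$A_J\det(M^J_{I,I'})=(-1)^\sigma u^{k_u}(1-t)^{|\mathcal X|}\prod_{\substack{\beta_j=1\\ j\notin I}}g_j\prod_{\substack{\beta_j=1\\ j\in I}}\tau_J(g_j)\cdot\det\big[\kappa(x_i/x_j)\big]_{j\in\mathcal X,\,i\in\mathcal Y},$$
with a top row of ones when $\varepsilon=1$.

The denominators on the right are products of factors $x_i-x_j$ and $qx_i-x_j$ with $i\ne j$. These do not vanish at $z^\lambda$, whose coordinates contain distinct powers of $t$. So (13) can be evaluated at $z^\lambda$ term by term. The term indexed by $(J,I')$ becomes $\hat c_{\Omega/\Lambda}\,G_{I'}(z^\mu)$, where
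$$\hat c_{\Omega/\Lambda}=(-1)^\sigma\,t^{\binom{|\beta|}2}u^{k_u}(1-t)^{|\mathcal X|}\operatorname{Det}_{\Omega/\Lambda}\prod_{\substack{i\ne j\\ \alpha_i=0,\ \beta_j=1}}a\big(z_i^\lambda,z_j^{\lambda^\circ}\big).\tag{14}$$

Suppose that $\Omega$ is not a superpartition, so that $\mu_i<\mu^\circ_{i+1}$ for some $i$. By (1), this forces $\lambda_i=\lambda^\circ_{i+1}$, $\alpha_i=0$ and $\beta_{i+1}=1$. Then (14) contains the factor $a(z_i^\lambda,tz_i^\lambda)=0$.

So only vertical $(r|\varepsilon)$-strips contribute. Lemmas 7 and 8 now give
$$\mathsf e_{r,\varepsilon}\,\frac{P_\Lambda}{\nu_\Lambda}=\sum_\Omega\hat c_{\Omega/\Lambda}\,\frac{P_\Omega}{\nu_\Omega}.\tag{15}$$

### 5.3 Normalization

With $(z;q)_k=(1-z)(1-qz)\cdots(1-q^{k-1}z)$, put
$$\nu'_\Lambda=t^{\sum_i(i-1)\lambda_i^\circ}\prod_{i<j}\frac{(t^{j-i+1};q)_{\lambda_i^\circ-\lambda_j}}{(t^{j-i};q)_{\lambda_i^\circ-\lambda_j}} .$$
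For a vertical strip,
$$\frac{\nu'_\Omega}{\nu'_\Lambda}=t^{\sum_{i<j}\beta_j}\prod_{\substack{i<j\\ \beta_i=1,\ \alpha_j=0}}\frac{1-q^{\lambda_i^\circ-\lambda_j}t^{j-i+1}}{1-q^{\lambda_i^\circ-\lambda_j}t^{j-i}}\prod_{\substack{i<j\\ \beta_i=0,\ \alpha_j=1}}\frac{1-q^{\mu_i^\circ-\mu_j}t^{j-i}}{1-q^{\mu_i^\circ-\mu_j}t^{j-i+1}}.\tag{16}$$
We compare this with (14).

* The factors of (14) with $i>j$ form the first product in (16).
* Each factor of (14) with $i<j$ is $t$ times the corresponding factor of the first product in $\psi_{\Omega/\Lambda}$.
* The second product in (16) is the inverse of the second product in $\psi_{\Omega/\Lambda}$.
* The powers of $t$ satisfy $\binom{|\beta|}2+\sum_{i<j}(1-\alpha_i)\beta_j-\sum_{i<j}\beta_j=d$.

Hence $\hat c_{\Omega/\Lambda}=c_{\Omega/\Lambda}\,\nu'_\Omega/\nu'_\Lambda$. With $\varrho_\Lambda=\nu'_\Lambda/\nu_\Lambda$, equation (15) reads
$$\mathsf e_{r,\varepsilon}P_\Lambda=\sum_\Omega c_{\Omega/\Lambda}\,\frac{\varrho_\Omega}{\varrho_\Lambda}\,P_\Omega.\tag{17}$$
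It remains to show that every $\varrho_\Omega$ equals $1$. Both sides of (17) are polynomial in $u$, and $\varrho_\Omega$ does not involve $u$, so we may put $u=1$. We use induction on $|\mu^\circ|$. Since $\langle1,G\rangle=G(z^0)$, we have $\varrho_\emptyset=1$.

Let $\Omega\ne\emptyset$. Let $r$ and $r+\varepsilon$ be the numbers of nonzero parts of $\mu$ and $\mu^\circ$. Remove the first column of $\Omega$ to get
$$\Lambda=(\mu-\mathbf 1_{[r]},\ I'\setminus\{r+1\}).$$
Then $\alpha=\mathbf 1_{[r]}$ and $\beta=\mathbf 1_{[r+\varepsilon]}$, so $c_{\Omega/\Lambda}(1,1)=(-1)^{\varepsilon m}$, where $m=|I|$.

Give the monomial $x^\eta\theta_S$ the weight $\eta+\frac12\mathbf 1_S$, and order weights lexicographically. By (F4), the leading term of $P_\Lambda$ is $x^\lambda\theta_I$, and similarly for every superpartition. The leading terms of $e_r$ and $\tilde e_r$ are $x_1\cdots x_r$ and $x_1\cdots x_r\theta_{r+1}$. So the leading term of $\mathsf e_{r,\varepsilon}P_\Lambda$ is $(-1)^{\varepsilon m}x^\mu\theta_{I'}$, and the coefficient of $P_\Omega$ in this product is $(-1)^{\varepsilon m}$.

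Comparison with (17) gives $\varrho_\Omega=\varrho_\Lambda=1$. This proves Theorem 1. ∎

Corollary 2(a) follows by taking the coefficient of $\theta_{[m]}$. Corollary 2(b) follows because $\kappa(z)=\frac{(1-q)z}{(1-z)(1-qz)}$ at $u=v=1$.

**Remark.** We have also shown that $\nu_\Lambda=\nu'_\Lambda$. Since $\langle\,,\rangle$ is symmetric, for $|I|=|I'|$ we get
$$\nu'_\Lambda\,(P_\Omega)_I(z^\lambda)=\nu'_\Omega\,(P_\Lambda)_{I'}(z^\mu).$$
This is the symmetry theorem of [CL] for their negative evaluation.

## 6. Consequences

### 6.1 Hook form and comparison with [GJL]

For a cell $s=(i,c)$ of $\lambda$, define the two hook lengths
$$h_\Lambda(s)=1-q^{\lambda_i-c+1}\,t^{(\lambda^\circ)'_c-i},\qquad h^\Lambda(s)=1-q^{\lambda_i^\circ-c}\,t^{\lambda'_c-i+1},$$
where a prime denotes the conjugate partition.

**Proposition 9.** *For a vertical strip,*
$$\psi_{\Omega/\Lambda}=\prod_{\substack{s=(i,c)\in\lambda\\ \alpha_i=0}}\frac{h_\Lambda(s)}{h_\Omega(s)}\ \prod_{\substack{s=(i,c)\in\mu\\ \beta_i=0}}\frac{h^\Omega(s)}{h^\Lambda(s)},$$
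*with the convention $h^\Lambda(s)=1$ for $s\notin\lambda$.*

*Proof.* In the first product defining $\psi_{\Omega/\Lambda}$, fix $i$ and group the indices $j$ by $c=\mu_j^\circ$. By (1), $c\le\mu_i=\lambda_i$. For a given $c\le\lambda_i$, the index $j$ runs over $(\lambda^\circ)'_c<j\le(\mu^\circ)'_c$. The factors telescope to $h_\Lambda(i,c)/h_\Omega(i,c)$.

In the second product, fix $i$ and group by $c=\mu_j\le\mu_i$. Now $j$ runs over $\max(i,\lambda'_c)<j\le\mu'_c$. If $(i,c)\in\lambda$, the factors telescope to $h^\Omega(i,c)/h^\Lambda(i,c)$. Otherwise $i\in\mathcal X$ and $c=\mu_i^\circ$, and they telescope to $h^\Omega(i,c)/(1-t)$. These last denominators cancel the factor $(1-t)^{|\mathcal X|}$. ∎

The ingredients of Corollary 2(b) now correspond to those of [GJL, §3] as follows.

* The two hook ratios in Proposition 9 are the $(q,t)$-versions of their factors $A$ and $B$, attached to the same rows.
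* Their matrix has an additional unit row for each $i$ with $\alpha_i=\beta_i=1$. Expanding along these rows turns their sign into $(-1)^\sigma$.
* Put $q=t^{\mathsf a}$ and $\chi_j/\chi_i=t^\delta$, and let $t\to1$. Then $(1-t)\kappa(\chi_j/\chi_i)$ tends to their matrix entry $\mathsf a/(\delta(\delta+\mathsf a))$.

So Corollary 2(b) has the conjectured form, and its Jack limit is the main theorem of [GJL]. The monomial prefactor in a formula of this form depends on how the hooks and the matrix entries are normalized. The prefactor $t^d$ is proved above for our normalization; I have not compared it symbol by symbol with the one in [GJL, Conjecture 10].

### 6.2 Proof of Corollary 3

We work in infinitely many variables and quote two further results of [BDLM]; see also [GL, §2]. Let $p_\Lambda$ be the product of the $\tilde p_k$ for $k$ in $\Lambda^a$ and the power sums $p_k$ for the nonzero parts $k$ of $\Lambda^s$.

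* The $P_\Lambda$ are orthogonal for the form
$$\langle\!\langle p_\Lambda,p_\Omega\rangle\!\rangle=\delta_{\Lambda\Omega}\,(-1)^{\binom m2}\,z_{\Lambda^s}\,q^{|\Lambda^a|}\prod_{i=1}^{\ell(\Lambda^s)}\frac{1-q^{\Lambda^s_i}}{1-t^{\Lambda^s_i}},$$
where $z_{\Lambda^s}$ is the order of the centralizer of a permutation of cycle type $\Lambda^s$.
* The homomorphism $p_k\mapsto(-1)^{k-1}\frac{1-q^k}{1-t^k}p_k$, $\tilde p_k\mapsto(-q)^k\tilde p_k$ sends $P_\Omega(q,t)$ to a multiple of $P_{\Omega'}(t^{-1},q^{-1})$.

Write the reproducing kernel of the form in the basis $p_\Lambda$ and in the basis $P_\Omega$. Apply the homomorphism in the second set of variables. The power-sum expansion becomes
$$\exp\Big(\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,p_k(x)p_k(y)+\sum_{k\ge0}(-1)^k\,\tilde p_k(x,\theta)\,\tilde p_k(y,\phi)\Big)=\prod_{i,j}(1+x_iy_j+\theta_i\phi_j).$$
So there are constants $K_\Omega$ with
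$$\prod_{i,j}(1+x_iy_j+\theta_i\phi_j)=\sum_\Omega K_\Omega\,P_\Omega(x,\theta;q,t)\,P_{\Omega'}(y,\phi;t^{-1},q^{-1}).$$

Restrict to $j\le n$. The left side is $\prod_{j=1}^n\sum_ry_j^r(e_r+\tilde e_r\phi_j)$. Every factor is even, so with $u=v=1$ this equals
$$\sum_{r_1,\dots,r_n}\ \sum_{\varepsilon_1,\dots,\varepsilon_n}\big(\mathsf e_{r_n,\varepsilon_n}\cdots\mathsf e_{r_1,\varepsilon_1}1\big)\,y_1^{r_1}\cdots y_n^{r_n}\,\phi_1^{\varepsilon_1}\cdots\phi_n^{\varepsilon_n}.$$
Apply Theorem 1 $n$ times and take the coefficient of $P_\Omega(x,\theta)$. This shows that $K_\Omega P_{\Omega'}$ equals the sum over chains in Corollary 3.

To find $K_\Omega$, take $n$ large and consider the leading monomial of $P_{\Omega'}$. It has $r_j=\mu'_j$ and $r_j+\varepsilon_j=(\mu^\circ)'_j$, and its coefficient in $P_{\Omega'}$ is $1$. A union of $j$ successive vertical strips starting from $\emptyset$ lies in the first $j$ columns. So the only chain with these sizes adds the columns of $\Omega$ from left to right.

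At step $j$ of that chain, $\alpha=\mathbf 1_{[r_j]}$ and $\beta=\mathbf 1_{[r_j+\varepsilon_j]}$, and all earlier circles lie below row $r_j+\varepsilon_j$. Every coefficient along the chain is therefore $1$, and so $K_\Omega=1$. ∎
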